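\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{On the Downstream Expansion of Prandtl Flows\\ about the Blasius Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how solutions of the 2D, stationary Prandtl system approach the Blasius profile $\bar u$, with no smallness or concavity assumption. For every Oleinik datum $u_0$ we bound $u-\bar u$ and all of its derivatives by an explicit functional of $u_0-1$. The bound on $u-\bar u$ is two-sided for monotone data. It gives the rate $x^{-1}$ as soon as $u_0-1$ has a finite first moment, a condition which is necessary when $u_0\le1$. The rate $x^{-1}$, the best one known so far, comes only from the position of the leading edge. After an explicit shift, localized data converge at the rate $x^{-\lambda_2}$, where $\lambda_2\in(\frac74,2)$ is the second Libby--Fox eigenvalue, and $u$ has an asymptotic expansion up to the order of decay of the datum. For exponentially decaying data the coefficients of the expansion determine the solution. Hence such a solution is either a Blasius flow or converges at exactly one of the rates $x^{-\lambda_k}$, and each of these rates occurs.
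\end{abstract}

\section{Introduction}

We study the stationary Prandtl system with constant outer flow,
\begin{align}\label{Pr}
&uu_x+vu_y-u_{yy}=0,\qquad u_x+v_y=0,\qquad (x,y)\in\R_+\times\R_+,\\ \label{BC}
&u|_{x=0}=u_0(y),\qquad [u,v]|_{y=0}=0,\qquad u|_{y\uparrow\infty}=1,
\end{align}
as an evolution in $x$. Call $u_0$ \emph{admissible} if $u_0\in C_b^{2,\alpha}([0,\infty))$ for some $\alpha>0$ and
\[
u_0(0)=0,\quad u_0'(0)>0,\quad u_0>0\text{ for }y>0,\quad u_0''=O(y^2)\text{ near }0,\quad u_0(\infty)=1 .
\]
All data in this paper are admissible. The next theorem is the only result on the initial value problem that we use.

\begin{theorem}[{\cite[Theorem 2.1.1]{Oleinik}, \cite{WZ1}}]\label{thm.O}
The problem \eqref{Pr}, \eqref{BC} has a unique global classical solution. On each strip $0\le x\le X$, $u$ is bounded and continuous, $u>0$ for $y>0$, and $u_y(x,0)>0$. Moreover $u\in C^\infty(\{x>0,\ y\ge0\})$.
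\end{theorem}

For $x_0\in\R$, the Blasius solution with leading edge at $x=-x_0$ is
\[
[\bar u,\bar v]=\Big[f'(\eta),\ \frac{\eta f'(\eta)-f(\eta)}{2\sqrt t}\Big],\qquad t=x+x_0,\qquad \eta=\frac y{\sqrt t},
\]
where $f'''+\frac12ff''=0$, $f(0)=f'(0)=0$ and $f'(\infty)=1$. One has
\[
f''=f''(0)e^{-\frac12\int_0^\eta f}>0,\qquad f=\tfrac12f''(0)\eta^2+O(\eta^5)\text{ near }0,\qquad f-\eta\text{ is bounded}.
\]
If $\bar u^1,\bar u^2$ correspond to two values of $x_0$, then for large $x$
\begin{equation}\label{shift}
|\p_x^j\p_y^k(\bar u^1-\bar u^2)|\lesssim x^{-1-j-\frac k2}e^{-\eta^2/5}.
\end{equation}

Serrin \cite{Serrin} proved that $\|u-\bar u\|_{L^\infty_y}\to0$. For small, smooth, localized perturbations of Blasius, Iyer \cite{Iyer} obtained, for small $\kappa>0$,
\begin{equation}\label{iyer}
\|\p_x^j\p_y^k(u-\bar u)\jb\eta^s\|_{L^p_y}\lesssim x^{-\frac12+\frac1{2p}-j-\frac k2+\kappa}.
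\end{equation}
Wang and Zhang \cite{WZ2} proved the rate $x^{-1/2}\log x$ for large data with Gaussian tails. They estimated some derivatives for concave data, and asked whether concavity is needed. Jia, Lei and Yuan \cite{JLY} reached $\|u-\bar u\|_{L^\infty_y}\lesssim x^{-1}$, both for small localized perturbations and for data with $0\le1-u_0\lesssim\jb y^{-4}$. Gao and Zhao \cite{GZ} proved this rate for all data with Gaussian tails. They also proved the rates $x^{-1-j-k/2}$ for derivatives, when such data are small or concave and satisfy higher compatibility conditions. As these authors note, $x^{-1}$ is optimal if $x_0$ is fixed in advance.

Our purpose is to remove these hypotheses and to describe the solution beyond the order $x^{-1}$. The first result covers every admissible datum. Define
\[
E(x):=\inf_{\ell>0}\Big\{\ell+\frac1x\int_0^\infty y\,\big(|u_0-1|-\ell\big)_+\ud y\Big\}.
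\]
Then $E$ decreases to $0$, and $xE(x)$ is positive, concave and nondecreasing. If $\int y|u_0-1|\ud y<\infty$, then $E(x)\lesssim x^{-1}$, and we set
\begin{equation}\label{xstar}
x_*:=2\int_0^\infty u_0(y)\big(1-u_0(y)\big)\Big(\int_0^yu_0\Big)\ud y .
\end{equation}

\begin{theorem}\label{thm.rate}
Let $u_0$ be admissible. The following hold for large $x$.
\begin{enumerate}
\item[(i)] For any $x_0\in\R$ and all $j,k\ge0$,
\begin{equation}\label{est.rate}
|\p_x^j\p_y^k(u-\bar u)|\lesssim E(x)\,x^{-j-\frac k2}\jb\eta^j .
\end{equation}
\item[(ii)] If $u_0\le1$ and $x_0=0$, then $\|u-\bar u\|_{L^\infty_y}\gtrsim\frac1x\int_0^{\sqrt x}y(1-u_0)\ud y$.
\item[(iii)] If $\int y|u_0-1|\ud y<\infty$ and $x_0=x_*$, then \eqref{est.rate} holds with $o(x^{-1})$ in place of $E(x)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For nondecreasing $u_0$ and $x_0=0$, the choice $\ell=1-u_0(\sqrt x)$ shows that
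\[
\|u-\bar u\|_{L^\infty_y}\sim E(x)\sim\frac1x\int_0^{\sqrt x}y(1-u_0)\ud y .
\]
For $u_0\le1$, the rate $x^{-1}$ holds if and only if the first moment is finite. Whenever that moment is finite, (iii) gives $x(u-\bar u)-\frac12(x_0-x_*)\eta f''(\eta)\to0$ uniformly, for every $x_0$.
\end{remark}

Thus the term of order $x^{-1}$ only records the choice of $x_0$. To go further, define $F$ by $F(f(\sigma))=f'(\sigma)$ and let
\[
\cL:=-F(\xi)\p_\xi^2-\tfrac12\xi\p_\xi+1\qquad\text{on }\xi>0,
\]
with a Dirichlet condition at $0$ and Gaussian decay at infinity. By Lemma \ref{lem.spec}, $\cL$ has simple eigenvalues $\lambda_2<\lambda_3<\dots\to\infty$, with eigenfunctions $e_k$, and $\frac74<\lambda_2<2$. Put
\[
N_k(\eta):=f'(\eta)\int_0^\eta\frac{e_k''(f(\sigma))}{f'(\sigma)}\ud\sigma ,
\]
so that $N_k'\not\equiv0$. Let $\Lambda$ be the locally finite set of all nonempty finite sums of the $\lambda_k$, $k\ge2$, with repetitions allowed.

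\begin{theorem}\label{thm.main}
Let $|u_0-1|\lesssim\jb y^{-m}$ with $m>2$, and let $x_0=x_*$. There are numbers $\alpha_k$, one for each $\lambda_k<\frac m2$, with the following property. For each $\gamma\in[1,\frac m2]\setminus\Lambda$, the field
\[
[u^\gamma,v^\gamma]:=[\p_y,-\p_x]\Big\{\sqrt t\Big(f(\eta)+\sum_{\mu\in\Lambda,\ \mu<\gamma}t^{-\mu}P_\mu(\log t,\eta)\Big)\Big\}
\]
satisfies, for large $x$ and all $j,k\ge0$,
\begin{equation}\label{est.main}
|\p_x^j\p_y^k(u-u^\gamma)|\lesssim t^{-\gamma-j-\frac k2}\jb\eta^{-m},\qquad |\p_x^j(v-v^\gamma)|\lesssim t^{-\gamma-j-\frac12}.
\end{equation}
Here $P_\mu$ is a polynomial in $\log t$, determined by the $\alpha_k$ with $\lambda_k\le\mu$. Its coefficients are smooth in $\eta$, and their derivatives of positive order are $O(e^{-\eta^2/5})$. If $\alpha_i=0$ for $2\le i<k$, then $P_\mu=0$ for $\mu<\lambda_k$ and $P_{\lambda_k}=\alpha_kN_k$.
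\end{theorem}

In particular, \eqref{iyer} improves as follows, for data of any size.

\begin{corollary}
Let $|u_0-1|\lesssim\jb y^{-m}$ with $m>2$, let $1\le p\le\infty$ and $s<m-\frac1p$. Then for large $x$
\[
\|\p_x^j\p_y^k(u-\bar u)\jb\eta^s\|_{L^p_y}\lesssim x^{-\lambda+\frac1{2p}-j-\frac k2},\qquad\|\p_x^j(v-\bar v)\|_{L^\infty_y}\lesssim x^{-\lambda-j-\frac12},
\]
with $\lambda=1$ for any $x_0$, and with $\lambda=\lambda_2$ if $x_0=x_*$ and $m\ge4$.
\end{corollary}
\begin{proof}
For the first claim, take $\gamma=1$ in \eqref{est.main} and use \eqref{shift}. For the second, take $\gamma$ slightly larger than $\lambda_2$.
\end{proof}

Our last result identifies all possible rates for the exponentially decaying data considered in \cite{Iyer}.

\begin{theorem}\label{thm.class}
Consider data with $|u_0-1|\lesssim e^{-cy}$ for some $c>0$, and let $x_0=x_*$.
\begin{enumerate}
\item[(i)] The map $u_0\mapsto(x_*,\alpha_2,\alpha_3,\dots)$ is injective.
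\item[(ii)] Either $x_*>0$ and $u\equiv\bar u$, or there is $k\ge2$ with $\alpha_k\ne0$ such that
\[
\|t^{\lambda_k}(u-\bar u)-\alpha_kN_k'(\eta)\|_{L^\infty_y}\to0 .
\]
\item[(iii)] For each $n\ge2$, every vector of $\R^{n-1}$ equals $(\alpha_2,\dots,\alpha_n)$ for some datum with a Gaussian tail. Hence every $k\ge2$ occurs in (ii).
\end{enumerate}
\end{theorem}

Expansions of this type were derived formally by Stewartson \cite{Stewartson} and by Libby and Fox \cite{LF}. In the physical variable, $\cL e_k=\lambda_ke_k$ becomes their eigenvalue problem
\[
N'''+\tfrac12fN''+\lambda f'N'+(\tfrac12-\lambda)f''N=0 .
\]
Its remaining eigenpair, $\lambda_1=1$ and $N_1=f-\eta f'$, corresponds to a change of $x_0$. The numerical value $\lambda_2\approx1.887$ is due to \cite{LF} and is not used here. The idea of an optimal leading edge also belongs to the formal theory, see Ting \cite{Ting}, and the invariant behind \eqref{xstar} is the analogue of Glauert's for the wall jet \cite{Glauert}. Theorems \ref{thm.main} and \ref{thm.class} are modeled on the work of Foias and Saut \cite{FS} on the Navier--Stokes equations. We do not claim that the full series converges.

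\subsection{Notation and Main Objects}

Let $\psi=\int_0^yu\ud y'$ and $U(x,\psi)=u(x,y)$. In these von Mises variables \eqref{Pr} is the porous medium equation
\begin{equation}\label{PME}
U_x=\tfrac12(U^2)_{\psi\psi},\qquad U(x,0)=0,\qquad U(x,\infty)=1,\qquad U(0,\cdot)=U_0 .
\end{equation}
By Theorem \ref{thm.O}, $U/\sqrt\psi$ is a smooth positive function of $(x,\sqrt\psi)$ on $\{x>0,\ \psi\ge0\}$. Set
\[
\xi=\frac\psi{\sqrt t},\qquad\sigma=f^{-1}(\xi),\qquad\tau=\log t .
\]
The Blasius solution becomes $B=F(\xi)=f'(\sigma)$. We have $F\sim\min\{\sqrt\xi,1\}$, and $F^2$ is strictly concave because $(F^2)''=-\xi F'$. Near the wall, $\sigma$ and $\sqrt\xi$ are smooth functions of each other.

Our main object is a \emph{potential} $Z$ for $\rho:=U-B$, that is, a function with
\begin{equation}\label{Z}
Z_{\psi\psi}=\rho,\qquad Z_x=\tfrac12(U^2-B^2)=\tfrac12(U+B)Z_{\psi\psi},\qquad Z(x,0)=0 .
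\end{equation}
If $Z=t\,z(\tau,\xi)$ and primes denote $\p_\xi$, then
\begin{equation}\label{z}
z_\tau+\cL z=\tfrac12(z'')^2,\qquad z''=\rho .
\end{equation}

We write $g^{(j)}=\p_x^jg$ and $\cD=t\p_x$, both at fixed $\psi$. For a weight $W(t,\sigma)$, we say that $g\in\cS(W)$ if $g$ is smooth for large $t$ and $\sigma\ge0$, and
\[
|\cD^j\p_\sigma^kg|\le C_{jk}W\qquad\text{for all }j,k\ge0 .
\]
The order of the derivatives is immaterial, since $[\cD,\p_\sigma]=\frac12(f/f')'\p_\sigma$. On $\xi\ge1$ the condition means $|\p_x^j\p_\psi^kg|\lesssim t^{-j-k/2}W$.

A \emph{rate} is a continuous, positive, nonincreasing function $\omega(t)\to0$ with $\omega(t)\lesssim\omega(2t)$. Replacing it by $\frac1t\int_t^{2t}\omega$, we may assume $|t\omega'|\lesssim\omega$. The function $E$ is a rate.

Estimates are for large $t$ unless stated otherwise, and constants may depend on the solution. We freely use the maximum principle for bounded functions on unbounded domains and finite $x$ intervals. It is valid for $\p_x-a\p_\psi^2+c$ when $a\ge0$ is bounded and $c$ is bounded below, and hence for the same operators written in $(\tau,\xi)$.

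\subsection{Main Ideas}

The argument has four steps.

\subsubsection*{\normalfont\textit{Step 1: The potential}}
Equation \eqref{Z} has no lower order terms, so $Z$ obeys the maximum principle for data of any size. If $Z$ is bounded, then $\rho=Z_{\psi\psi}=O(t^{-1})$ by parabolic scaling. Integrating twice is a known device for the porous medium equation, see \cite{BHV}. Here it replaces the weighted $L^1$ estimate of \cite{JLY}.

\subsubsection*{\normalfont\textit{Step 2: Derivatives up to the wall}}
A bound on the potential gives the same bound, suitably scaled, on every derivative. The only critical term is a Hardy potential in the equation for $Z_{xx}$, and Step 1 makes its coefficient small. Power barriers of the kind we use at the wall appear in \cite{WZ2,GZ}.

\subsubsection*{\normalfont\textit{Step 3: The expansion}}
The choice $x_0=x_*$ lets $Z$ vanish both at the wall and at infinity. This removes the mode $z=t^{-1}F^2$, and the decay is then governed by the spectrum of $\cL$ in a Gaussian space, with the weight used in \cite{GZ}. A polynomial tail is split off by an exterior problem. As in \cite{GW}, the tail decides how many modes are visible.

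\subsubsection*{\normalfont\textit{Step 4: Classification}}
We exclude decay faster than every power by logarithmic convexity, in the spirit of \cite{AN,EKPV}. Exponential tails do not fit in the Gaussian space, so we use a weight which is Gaussian for $\psi\le\delta t$ and only exponential beyond. Prescribed coefficients are obtained by Wa\.zewski's retraction argument.

\section{Baseline Tier: $L^\infty$ Estimates}

We start with rough bounds. Versions of part (a) below appear in \cite{WZ2,JLY,GZ}.

\begin{lemma}[Comparison]\label{lem.comp}
(a) Let $x_0>0$ and $\ell\ge1$. If $\ell^{-3/4}\le U/B\le\ell^{3/4}$ at $x=0$, then $\ell^{-1}\le U/B\le\ell$ for all $x$. Consequently $U\sim B$ for large $t$, for any datum and any $x_0$.

(b) If $u_0\le1$ and $x_0=0$, then $U\le B$.

(c) A bound $|U-1|\lesssim\jb\psi^{-m}$ or $|U-1|\lesssim e^{-\nu\psi}$ at $x=0$ persists on each strip $0\le x\le X$.
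\end{lemma}
\begin{proof}
For $\ell>0$, the function $B_\ell=\ell F(\xi/\sqrt\ell)$ solves the equation in \eqref{PME}. The difference $g=U^2-B_\ell^2$ satisfies
\[
g_x-Ug_{\psi\psi}=\frac{(B_\ell^2)_{\psi\psi}}{U+B_\ell}\,g ,
\]
and the coefficient on the right is nonpositive. So an ordering of $U$ and $B_\ell$ at $x=0$ persists. By concavity of $F^2$, the ratio $B_\ell/B$ lies between $\ell^{3/4}$ and $\ell$. Since $U_0\sim F$, this proves (a).

In (b) we have $U_0\le\min\{1,C\sqrt\psi\}$. For $\ell>1$ this is at most $B_\ell|_{x=0}$ once $x_0>0$ is small. Let $x_0\downarrow0$ and then $\ell\downarrow1$.

For (c), note that $(\p_x-U\p_\psi^2)(U^2-1)=0$, and use the barrier $e^{Kx}(1+\psi)^{-m}$ or $e^{Kx-\nu\psi}$ with $K$ large.
\end{proof}

To a point $(t_*,\psi_*)$ with $t_*$ large and $\psi_*>0$ we attach $d_*=\min\{\psi_*/\sqrt{t_*},1\}$ and the cylinder
\[
Q_*=\big\{|\psi-\psi_*|\le\tfrac12d_*\sqrt{t_*},\quad0\le t_*-t\le\tfrac12d_*^{3/2}t_*\big\}.
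\]

\begin{lemma}[Interior Estimates]\label{lem.int}
Rescale $Q_*$ to unit size. Then $U/\sqrt{d_*}\sim1$, and all of its derivatives are bounded away from the parabolic boundary, uniformly in $(t_*,\psi_*)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.comp}, $g=U^2/d_*\sim1$ on $Q_*$. In the rescaled variables $(X,\Psi)$ it solves $g_X=c\sqrt g\,g_{\Psi\Psi}$, with a fixed $c>0$. Apply the Krylov--Safonov estimate and then the Schauder estimates \cite{Lieberman}.
\end{proof}

Hence Schauder estimates of all orders apply on $Q_*$, with uniform constants, to linear equations whose leading coefficient is $U$ or $\frac12(U+B)$. In the same way, all derivatives of $U$ are bounded on $\{x_1\le x\le x_2,\ \psi\ge1\}$ when $x_1>0$.

\begin{lemma}[Potential Estimate]\label{lem.pot}
(a) Let $x_0=1$. There is a solution $Z$ of \eqref{Z} which, on every $Q_*$, differs from an affine function of $\psi$ by $O(t_*E(t_*))$.

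(b) Let $\int y|u_0-1|\ud y<\infty$ and $x_0=x_*$. Then
\begin{equation}\label{Zstar}
Z=\int_\psi^\infty(s-\psi)(U_0(s)-1)\ud s+\frac12\int_0^x(U^2-1)\ud x'-\frac12\int_0^t\Big(F^2\Big(\frac\psi{\sqrt{t'}}\Big)-1\Big)\ud t'
\end{equation}
solves \eqref{Z} for $x,t>0$, and $|Z|\le t\omega(t)$ for a rate $\omega$ with $t\omega\to0$.
\end{lemma}
\begin{proof}
Write $a=\frac12(U+B)$.

(a) Fix $Z_0$ with $Z_0''=\rho|_{x=0}$ and $Z_0(0)=0$. By \eqref{PME}, $Z=Z_0+\frac12\int_0^x(U^2-B^2)\ud x'$ solves \eqref{Z}. Given $\ell>0$, let $\rho_2$ be the truncation of $U_0-1$ to $[-\ell,\ell]$, and let $\rho_1=\rho|_{x=0}-\rho_2$. Put
\[
Z_1=-\int_0^\infty\min\{\psi,s\}\rho_1(s)\ud s,\qquad Z_2=Z_0-Z_1,
\]
so that $Z_i''=\rho_i$ and $Z_i(0)=0$. At $x=0$ we have $\psi\ud\psi\le\|u_0\|_\infty^2\,y\ud y$. Therefore
\[
\|Z_1\|_\infty\lesssim1+\int_0^\infty y(|u_0-1|-\ell)_+\ud y .
\]
The function $Z-Z_2$ is bounded on strips, vanishes at the wall, and solves $(\p_x-a\p_\psi^2)(Z-Z_2)=a\rho_2$. Thus $|Z-Z_2|\le\|Z_1\|_\infty+C\ell x$. On $Q_*$, $Z_2$ differs from its tangent line at $\psi_*$ by at most $\ell t_*$. Now optimize in $\ell$.

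(b) The first two identities in \eqref{Z} follow from \eqref{PME}. Since $x_*=2\int\psi(1-U_0)\ud\psi$, we have $Z(x,0)=\frac12(-x_*-x+t)=0$. Also $Z$ is bounded on strips, and $Z\to0$ as $\psi\to\infty$. For $b=t^{-\nu}\exp(-c\xi^{3/2})$,
\[
t(b_x-ab_{\psi\psi})=\Big(-\nu+\tfrac34c\,\xi^{3/2}+\tfrac34c\,a\,\xi^{-1/2}-\tfrac94c^2a\,\xi\Big)b .
\]
Because $a\sim\min\{\sqrt\xi,1\}$, this is nonnegative if first $c>0$ and then $\nu>0$ are small. Starting from a fixed large $t$, we get $|Z|\le\eps+C_\eps t^{-\nu}$ for every $\eps>0$, where we take $C_\eps\ge1$. Define $t\omega(t)$ as the infimum of the right side over $\eps$.
\end{proof}

\section{Middle Tier: Derivatives up to the Wall}

\begin{lemma}[Wall Barriers]\label{lem.wall}
Let $\vartheta(t)>0$ satisfy $|t\vartheta'|\lesssim\vartheta$. Let $g$ be smooth for $\xi>0$, with $g=O(\xi)$ near the wall locally uniformly in $t$. Suppose $|g|\le C_\delta\vartheta$ on $\delta\le\xi\le1$ for each $\delta>0$. Then the following hold on $\xi\le1$.

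(a) If $t|g_x-Ug_{\psi\psi}|\le K(|g|+\vartheta)$, then $|g|\lesssim\vartheta\xi$.

(b) If $t|g_x-Ug_{\psi\psi}|\le K(1+\omega\xi^{-3/2})|g|+K\vartheta\xi^{-1/2}$ for a rate $\omega$, then $|g|\lesssim\vartheta\xi^{1/2}$.
\end{lemma}
\begin{proof}
We work in $\{\xi\le\delta,\ t\ge T\}$ with $\delta$ small and $T$ large, where $U\sim\sqrt\xi$. In both cases $M$ is so large that $|g|\le\frac12Mb$ on $\{t=T\}$ and on $\{\xi=\delta\}$.

(a) Let $b=\vartheta(\xi-\xi^{3/2})$. Then $t(b_x-Ub_{\psi\psi})\ge\vartheta(\frac34U\xi^{-1/2}-C\xi)\ge Kb+c\vartheta$. If $Mc\ge K$, the function $t^{-K}(\pm g-Mb)$ is a subsolution wherever it is positive. Hence it is nonpositive.

(b) Let $b=\vartheta\xi^{1/2}$. Then $t(b_x-Ub_{\psi\psi})\ge c\vartheta\xi^{-1}$. Since $g/b\to0$ at the wall, a first point at which $|g|=Mb$ would be interior. There we would have
\[
Mc\,\xi^{-1}\le MK(\xi^{1/2}+\omega\xi^{-1})+K\xi^{-1/2}.
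\]
This is false for $M\ge1$, small $\delta$ and large $T$.
\end{proof}

We shall compare $U$ with approximate solutions $\tilde U=B(1+\tilde h)$ having residual $G$. For a rate $\omega$ we assume
\begin{equation}\label{approx}
\tilde h\in\cS(t^{-1}\jb\sigma^{-n}),\qquad G/B^2\in\cS(\omega\jb\sigma^{-n})\qquad\text{for every }n .
\end{equation}
The basic example is $\tilde U=B$, $G=0$.

\begin{proposition}[Derivative Estimates]\label{prop.up}
Assume \eqref{approx} and let $r=U-\tilde U$. Suppose that
\[
Y_{\psi\psi}=r,\qquad Y_x=\tfrac12(U^2-\tilde U^2)+G,
\]
and that on every $Q_*$ the function $Y$ differs from an affine function of $\psi$ by $O(t_*\omega(t_*))$. Then $r/B\in\cS(\omega)$. If also $|u_0-1|\lesssim\jb y^{-m}$ and $\omega=t^{-\gamma}$ with $\gamma\le\frac m2$, then $r/B\in\cS(t^{-\gamma}\jb\sigma^{-m})$.
\end{proposition}
\begin{proof}
\textit{Step 1: Away from the wall.} Let $a=\frac12(U+\tilde U)\sim B$. Then $Y_x=aY_{\psi\psi}+G$. We subtract the affine function and apply the Schauder estimates on $Q_*$. For each $\delta>0$ this gives
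\begin{equation}\label{away}
|\p_x^j\p_\psi^kr|\le C_{jk\delta}\,\omega\,t^{-j-\frac k2}\qquad\text{on }\xi\ge\delta .
\end{equation}

\textit{Step 2: Tangential derivatives.} Let $q=Y_x=\tilde Ur+\frac12r^2+G=ar+G$, so that $q_{\psi\psi}=r_x$. For $j\ge1$, Leibniz' rule gives $q^{(j)}=Ur^{(j)}+R_j$, where
\[
R_j=\sum_{i=0}^{j-1}\binom ji\tilde U^{(j-i)}r^{(i)}+\frac12\sum_{i=1}^{j-1}\binom jir^{(i)}r^{(j-i)}+G^{(j)} .
\]
Therefore, for $j\ge0$,
\begin{equation}\label{qj}
q^{(j)}_x-Uq^{(j)}_{\psi\psi}=R_{j+1},\qquad\text{and}\qquad R_1=\frac{\tilde U_x}a(q-G)+G_x .
\end{equation}
On $\xi\le1$ we have $|\tilde U^{(i)}|\lesssim t^{-i}\sqrt\xi$ and $|G^{(i)}|\lesssim\omega t^{-i}\xi$. With $\vartheta_j=\omega t^{-j}$, we claim that
\begin{equation}\label{tang}
|q^{(j)}|\lesssim\vartheta_j\,\xi,\qquad|r^{(j)}|\lesssim\vartheta_j\sqrt\xi\qquad\text{on }\xi\le1 .
\end{equation}
By Theorem \ref{thm.O} and \eqref{away}, $g=q^{(j)}$ meets the standing assumptions of Lemma \ref{lem.wall} with $\vartheta=\vartheta_j$. The case $j=0$ follows from \eqref{qj} and part (a) of that lemma. Now let $j\ge1$ and assume \eqref{tang} for smaller indices. Then $|R_j|\lesssim\vartheta_j\xi$, and so
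\begin{equation}\label{rq}
\sqrt\xi\,|r^{(j)}|\lesssim|q^{(j)}|+\vartheta_j\xi .
\end{equation}
In $R_{j+1}$, the factor $r^{(j)}$ is multiplied only by $\tilde U_x$ or $r_x$. For $j\ge2$ both are $O(t^{-1}\sqrt\xi)$. Hence $t|R_{j+1}|\lesssim|q^{(j)}|+\vartheta_j\xi$, and part (a) together with \eqref{rq} gives \eqref{tang}.

For $j=1$ there is the additional term $t\,r_x^2$. We know that $|q|\lesssim\omega\xi$. The Schauder estimates on $Q_*$ for \eqref{qj} with $j=0$ then give $|r_x|=|q_{\psi\psi}|\lesssim\omega t^{-1}\xi^{-1}$. Combining this with \eqref{rq},
\[
t\,r_x^2\lesssim\omega\xi^{-3/2}|q^{(1)}|+\vartheta_1\xi^{-1/2}.
\]
Part (b) yields $|q^{(1)}|\lesssim\vartheta_1\sqrt\xi$, and so $|r_x|\lesssim\vartheta_1$ by \eqref{rq}. Now $t\,r_x^2\lesssim\vartheta_1$, and part (a) gives \eqref{tang} for $j=1$.

\textit{Step 3: Normal derivatives.} Let $|\cdot|_k$ be the $C^k$ norm in $s=\sqrt\xi\in[0,1]$ at fixed $t$. We show by induction on $k$ that $|r^{(j)}/s|_k\lesssim\vartheta_j$ for all $j$. The case $k=0$ is \eqref{tang}. If $g(0)=0$ and $g_{\xi\xi}=s\,\varphi(s)$, then
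\begin{equation}\label{gain}
\p_s\Big(\frac g{s^2}\Big)=4s^2\int_0^1\theta^4\varphi(\theta s)\ud\theta .
\end{equation}
Since $q^{(j)}_{\xi\xi}=t\,r^{(j+1)}$, the case $k$ and \eqref{tang} give $|q^{(j)}/s^2|_{k+1}\lesssim\vartheta_j$ for all $j$. The case $k+1$ then follows, by induction on $j$, from
\[
\frac rs=\Big(\frac{\tilde U^2}{s^2}+\frac{2(q-G)}{s^2}\Big)^{\frac12}-\frac{\tilde U}s,\qquad\frac{r^{(j)}}s=\frac sU\cdot\frac{q^{(j)}-R_j}{s^2}.
\]
Together with \eqref{away}, this proves $r/B\in\cS(\omega)$.

\textit{Step 4: The weight.} Let $b=t^{-\gamma}(\xi^{-m}+\xi^{-m-1})$. Since $\gamma\le\frac m2$, for large $R$ we have
\[
t\Big(\p_x-U\p_\psi^2-\frac{\tilde U_x}a\Big)b\ge t^{-\gamma}\big(\tfrac12\xi^{-m-1}-C\xi^{-m-2}\big)\ge\tfrac14t^{-\gamma}\xi^{-m-1}\qquad\text{on }\xi\ge R .
\]
A multiple of this dominates the terms containing $G$ in \eqref{qj} for $j=0$. We have $|q|\lesssim b$ on $\xi=R$ by \eqref{away}, and at a fixed large $t$ by Lemma \ref{lem.comp}(c). Hence $|q|\lesssim t^{-\gamma}\xi^{-m}$ on $\xi\ge R$. The Schauder estimates give the corresponding bounds on the derivatives of $q$, and $r=(q-G)/a$.
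\end{proof}

\section{Spectrum of $\cL$}

Let $p(\xi)=1/f''(\sigma)$. Then $p'/p=\xi/(2F)$, $\log p=\frac14\xi^2+O(1)$, and $\cL z=-\frac Fp(pz')'+z$. Let $\cH=L^2(\R_+,\frac pF\ud\xi)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We realize $\cL$ as the self-adjoint operator with form $\int p|z'|^2+\|z\|^2$ and boundary condition $z(0)=0$. On the form domain,
\begin{equation}\label{emb}
|z(\xi)|\le\|\cL^{1/2}z\|\Big(\int_\xi^\infty\frac1p\Big)^{\frac12}\lesssim\|\cL^{1/2}z\|\,e^{-\xi^2/8}.
\end{equation}

\begin{lemma}[Eigenvalues]\label{lem.spec}
The space $\cH$ has an orthonormal basis $e_2,e_3,\dots$ of eigenfunctions of $\cL$. The eigenvalues are simple, tend to infinity, and satisfy $\frac74<\lambda_2<2$.
\end{lemma}
\begin{proof}
From $\frac12\int\xi^2pz^2\le\int(\xi p)'z^2=-2\int\xi pzz'$ we get $\int\xi^2pz^2\le16\int p|z'|^2$. So the form domain embeds compactly in $\cH$. The endpoint $\xi=0$ is regular, because $1/F$ is integrable there. Hence the eigenvalues are simple, and we may take the ground state $e_2$ positive. For $b=\xi/p\in D(\cL)$ we compute $pb'=1-\xi^2/(2F)$, and then
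\[
\cL b=\Big(2-\frac{\xi F'}{2F}\Big)b .
\]
Strict concavity of $F^2$ gives $0<\xi F'/(2F)<\frac14$. Now take the inner product with $e_2$.
\end{proof}

Let $\cG$ be the algebra of smooth functions $g$ of $\sigma\in[0,\infty)$ such that $g=g(0)+O(\sigma^3)$ near $0$, and such that $g$ and all of its derivatives are $O(e^{-c\sigma^2})$ for every $c<\frac14$. Note that $F^2\cG\subset\cH$.

\begin{lemma}[Profiles]\label{lem.prof}
Let $z\in D(\cL)$, $\mu\in\R$ and $g=(\cL-\mu)z\in F^2\cG$. Then $z\in F^2\cG$ and $z''\in F\cG$.
\end{lemma}
\begin{proof}
Since $(pz')'$ is integrable near $0$, $z$ is $C^1$ up to the wall. Write the equation as
\[
\frac{z''}F=\frac\xi{F^2}\Big((1-\mu)\frac z\xi-\frac{z'}2\Big)-\frac g{F^2}.
\]
Here $\xi/F^2$ is smooth in $s=\sqrt\xi$ and equals a constant plus $O(s^3)$. In particular $z''/F$ is continuous. If it is $C^k$ in $s$, then $z'$ and $z/\xi$ are $C^{k+1}$ and equal constants plus $O(s^3)$, by integration and \eqref{gain}. This proves the assertions near $0$.

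For $0<c<\frac14$ and large $\xi$ we have $(\cL-\mu)e^{-c\xi^2}\ge e^{-c\xi^2}$. Take $R$ and then $M$ large. The function $(\pm z-Me^{-c\xi^2})e^{\xi^2/10}$, with $c>\frac1{10}$, is negative at $R$, tends to $0$ by \eqref{emb}, and has no positive maximum in $(R,\infty)$. So $|z|\lesssim e^{-c\xi^2}$. The equation and its derivatives give the same bound for the derivatives of $z$, up to powers of $\xi$.
\end{proof}

\begin{lemma}[Linear Asymptotics]\label{lem.lin}
Let $m>2$, and let $\gamma\in[1,\frac m2]$ not be an eigenvalue. For $\tau\ge\tau_1$, let $\zeta$ be smooth in $\xi>0$ and bounded on bounded $\tau$ intervals, with $\zeta,\zeta_\tau,\zeta',\zeta''$ continuous up to $\xi=0$. Suppose that
\[
\zeta(\tau,0)=0,\qquad|\zeta(\tau_1,\xi)|\lesssim\jb\xi^{2-m},\qquad|(\p_\tau+\cL)\zeta|\lesssim e^{-\gamma\tau}\jb\xi^{-m}.
\]
Then there are constants $c_k$ with $\|\zeta-\sum_{\lambda_k<\gamma}c_ke^{-\lambda_k\tau}e_k\|_\infty\lesssim e^{-\gamma\tau}$.
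\end{lemma}
\begin{proof}
Let $g=(\p_\tau+\cL)\zeta$ and $b=e^{-\gamma\tau}(\xi^{2-m}+\xi^{1-m})$. For large $R$, we have $(\p_\tau+\cL)b\ge\frac14e^{-\gamma\tau}\xi^{1-m}$ on $\xi\ge R$. Let $\chi(\xi)$ be smooth, equal to $0$ for $\xi\le R+1$ and to $1$ for $\xi\ge R+2$. Let $\zeta_1$ be the bounded solution of the uniformly parabolic problem
\[
(\p_\tau+\cL)\zeta_1=g\ \text{ on }\xi>R,\qquad\zeta_1(\tau,R)=0,\qquad\zeta_1(\tau_1)=\chi\zeta(\tau_1).
\]
Then $|\zeta_1|\lesssim b$, and interior estimates give $|\zeta_1'|\lesssim e^{-\gamma\tau}$ on $[R+1,R+2]$.

Put $\zeta_2=\zeta-\chi\zeta_1$. Both $\zeta_2(\tau_1)$ and $g_2=(\p_\tau+\cL)\zeta_2$ are supported in $[0,R+2]$, and $|g_2|\lesssim e^{-\gamma\tau}$. Since $\cL e^{-\xi^2/5}\ge e^{-\xi^2/5}$, the maximum principle gives $|\zeta_2|\lesssim e^{-\xi^2/5}$. We may therefore pair the equation with $e_k$ and obtain $(\p_\tau+\lambda_k)(\zeta_2,e_k)=(g_2,e_k)$. Thus $\zeta_2$ is given by Duhamel's formula in $\cH$.

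For $\lambda_k<\gamma$ we get $(\zeta_2,e_k)=c_ke^{-\lambda_k\tau}+O(e^{-\gamma\tau})$. Let $\Pi$ be the projection onto the remaining modes. Then $\|\cL^{1/2}e^{-s\cL}\Pi\|\lesssim s^{-1/2}e^{-\gamma's}$ for some $\gamma'>\gamma$, and so $\|\cL^{1/2}\Pi\zeta_2\|\lesssim e^{-\gamma\tau}$. We conclude by \eqref{emb}.
\end{proof}

\section{Highest Tier: The Expansion}

We first construct formal solutions of \eqref{z}. Given numbers $\alpha_k$, we define polynomials $z_\mu(\tau)$, $\mu\in\Lambda$, with coefficients in $D(\cL)$, by the recursion
\begin{equation}\label{rec}
(\p_\tau+\cL-\mu)z_\mu=\frac12\sum_{\mu'+\mu''=\mu}z_{\mu'}''z_{\mu''}'',\qquad(z_{\lambda_k}(0),e_k)=\alpha_k .
\end{equation}
There is exactly one solution. On the orthogonal complement of $\ker(\cL-\mu)$ one solves for the coefficients in order of decreasing degree, and on the kernel one integrates in $\tau$. By induction and Lemma \ref{lem.prof}, every coefficient lies in $F^2\cG$ and has its second derivative in $F\cG$.

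For $\gamma\notin\Lambda$, set $z^\gamma=\sum_{\mu<\gamma}t^{-\mu}z_\mu$. Then
\begin{equation}\label{res}
(\p_\tau+\cL)z^\gamma=\tfrac12\big((z^\gamma)''\big)^2-G,\qquad G=\frac12\sum_{\mu',\mu''<\gamma<\mu'+\mu''}t^{-\mu'-\mu''}z_{\mu'}''z_{\mu''}'' .
\end{equation}
Thus $\tilde U=B+(z^\gamma)''$ and $G$ satisfy \eqref{approx} with $\omega=t^{-\gamma}$, and $Y=t(z-z^\gamma)$ satisfies the two equations of Proposition \ref{prop.up}. If two sequences $(\alpha_i)$ and $(\hat\alpha_i)$ first differ at an index $k$ with $\lambda_k<\gamma$, then
\begin{equation}\label{differ}
z^\gamma-\hat z^\gamma=(\alpha_k-\hat\alpha_k)t^{-\lambda_k}e_k+o(t^{-\lambda_k}).
\end{equation}

\begin{proposition}[Expansion in von Mises Variables]\label{prop.exp}
Let $|u_0-1|\lesssim\jb y^{-m}$ with $m>2$, let $x_0=x_*$, and let $z=Z/t$ with $Z$ as in \eqref{Zstar}. There are unique $\alpha_k$, for $\lambda_k<\frac m2$, such that for all $\gamma\in[1,\frac m2]\setminus\Lambda$,
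\begin{equation}\label{exp}
\|z-z^\gamma\|_\infty\lesssim t^{-\gamma},\qquad(z-z^\gamma)''/F\in\cS(t^{-\gamma}\jb\sigma^{-m}).
\end{equation}
\end{proposition}
\begin{proof}
Uniqueness, and independence of $\gamma$, follow from \eqref{differ}. By Proposition \ref{prop.up}, the first assertion in \eqref{exp} implies the second. For $\gamma=1$ we have $z^\gamma=0$, and the first assertion follows from Lemma \ref{lem.pot}(b). It remains to pass from $\gamma$ to any $\gamma'\notin\Lambda$ with $\gamma<\gamma'\le\min\{\gamma+1,\frac m2\}$.

Let $\hat z$ be the sum $z^{\gamma'}$ formed with the known $\alpha_k$ for $\lambda_k<\gamma$, and with zeros for the other indices. Let $\hat G$ be its residual, and let $\zeta=z-\hat z$. By \eqref{z}, \eqref{res} and \eqref{exp} for $\gamma$,
\[
|(\p_\tau+\cL)\zeta|=\big|\tfrac12(z''+\hat z'')\zeta''+\hat G\big|\lesssim\big(t^{-1-\gamma}+t^{-\gamma'}\big)\jb\xi^{-m}.
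\]
At a fixed large $\tau_1$ we have $|\zeta|\lesssim\jb\xi^{2-m}$, by \eqref{Zstar} and Lemma \ref{lem.comp}(c). Lemma \ref{lem.lin} gives
\[
\zeta=\sum_{\lambda_k<\gamma'}c_kt^{-\lambda_k}e_k+O(t^{-\gamma'}).
\]
Since $\zeta=O(t^{-\gamma})$, the $c_k$ with $\lambda_k<\gamma$ vanish. Define $\alpha_k=c_k$ for $\gamma<\lambda_k<\gamma'$. For $\mu<\gamma'$, the right side of \eqref{rec} involves only exponents below $\gamma'-\lambda_2<\gamma$, so it is unaffected by this choice. Hence $z^{\gamma'}=\hat z+\sum c_kt^{-\lambda_k}e_k$, and $z-z^{\gamma'}=O(t^{-\gamma'})$.
\end{proof}

\section{Physical Variables and Optimal Decay}

Given $\tilde U$ as in \eqref{approx}, define $\tilde u$ by $\tilde u\big(x,\int_0^\psi\tilde U^{-1}\ud\psi'\big)=\tilde U(x,\psi)$. For $\tilde U=B$ this is $\bar u$.

\begin{lemma}[Change of Variables]\label{lem.phys}
Let $(U-\tilde U)/B\in\cS(\omega\jb\sigma^{-m})$. Then, with derivatives taken in $(x,y)$,
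\[
|\p_x^j\p_y^k(u-\tilde u)|\lesssim\omega\,t^{-j-\frac k2}\times\begin{cases}\jb\eta^j&\text{if }m=0,\\ \jb\eta^{-m}&\text{if }m>1.\end{cases}
\]
\end{lemma}
\begin{proof}
Write $U=B(1+h)$. From $y=\int_0^\psi U^{-1}\ud\psi'$ we obtain $\eta=\int_0^\sigma(1+h)^{-1}\ud\sigma'$, and
\[
X:=\sqrt t\,\p_y=(1+h)\p_\sigma,\qquad T:=t\p_x|_y=\cD-\Gamma\p_\sigma,\qquad\Gamma=-(1+h)\int_0^\sigma\frac{\cD U}{B(1+h)^2}\ud\sigma' .
\]
Here $\cD U/B=\cD h-(1+h)ff''/(2f'^2)$. Define $\tilde X,\tilde T,\tilde\Gamma$ in the same way from $\tilde h$. The identity
\[
\cD\int_0^\sigma g\ud\sigma'=\int_0^\sigma\big(\cD g-\tfrac12(f/f')'g\big)\ud\sigma'
\]
shows that $\Gamma\in\cS(\jb\sigma)$ if $m=0$, and that $\Gamma\in\cS(1)$ if $m>1$. In both cases $\Gamma-\tilde\Gamma\in\cS(\omega\jb\sigma)$.

It suffices to estimate $(t\p_x)^j(\sqrt t\p_y)^k(u-\tilde u)$. At a common value of $\sigma$,
\[
T^jX^kU-\tilde T^j\tilde X^k\tilde U=T^jX^k(U-\tilde U)+(T^jX^k-\tilde T^j\tilde X^k)\tilde U .
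\]
The first term is $O(\omega\jb\sigma^j)$ if $m=0$, and $O(\omega\jb\sigma^{-m})$ if $m>1$. Each summand of the second contains a factor $h-\tilde h$ or $\Gamma-\tilde\Gamma$, possibly differentiated, and a derivative of $\tilde U$ of positive order. Its other factors grow at most polynomially, so it is $O(\omega\jb\sigma^{-n})$ for all $n$.

Finally, the values $\sigma$ and $\tilde\sigma$ that correspond to the same $\eta$ satisfy $\sigma\sim\tilde\sigma\sim\eta$ and $|\sigma-\tilde\sigma|\lesssim\omega\eta$. Since $\p_\sigma\tilde T^j\tilde X^k\tilde U$ decays faster than any power, moving from $\sigma$ to $\tilde\sigma$ also costs $O(\omega\jb\eta^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Apply Lemma \ref{lem.pot}, Proposition \ref{prop.up} with $\tilde U=B$ and $Y=Z$, and Lemma \ref{lem.phys}. This gives (iii), and (i) for $x_0=1$. Other values of $x_0$ follow from \eqref{shift}, since $E(x)\gtrsim x^{-1}$.

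For (ii), let $d=B-U$ and $a=\frac12(U+B)$. By Lemma \ref{lem.comp}(b), $d\ge0$ and $a\le1$. Also $d_x=(ad)_{\psi\psi}$. We use Kaplan's eigenfunction method \cite{Kaplan}:
\[
\frac{\mathrm d}{\mathrm dx}\int_0^{\pi R}d\,\sin\frac\psi R\ud\psi=\frac{(ad)(x,\pi R)}R-\frac1{R^2}\int_0^{\pi R}ad\,\sin\frac\psi R\ud\psi\ge-\frac1{R^2}\int_0^{\pi R}d\,\sin\frac\psi R\ud\psi .
\]
Integrating from $0$ to $x=R^2$ gives
\[
\|d(x,\cdot)\|_\infty\gtrsim\frac1x\int_0^{\sqrt x}\psi(1-U_0)\ud\psi\gtrsim\frac1x\int_0^{\sqrt x}y(1-u_0)\ud y .
\]
In the last step we used that, at $x=0$, $\psi\le y$ everywhere and $\psi u_0\gtrsim y$ for $y\ge1$. Finally, $U\le B$ implies $y=\int_0^\psi U^{-1}\ge\int_0^\psi B^{-1}$. Since $\bar u$ increases in $y$, we get $(\bar u-u)(x,y)\ge d(x,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\tilde U=B+(z^\gamma)''$. By Proposition \ref{prop.exp} and Lemma \ref{lem.phys}, the first estimate in \eqref{est.main} holds with $\tilde u$ in place of $u^\gamma$. It remains to expand $\tilde u$.

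We have a finite sum $\tilde h=\sum_l\theta_lg_l(\sigma)$, where $g_l\in\cG$ and each $\theta_l$ is a monomial $t^{-\mu}\tau^i$ with $\mu\in\Lambda$. Regard $\theta=(\theta_l)$ as a small independent parameter, and let $S(\theta,\cdot)$ be the inverse of $\sigma\mapsto\int_0^\sigma(1+\tilde h)^{-1}$. The stream function of $\tilde u$ is $\sqrt tf(S(\theta,\eta))$, and
\[
\tilde u=f'(S)\Big(1+\sum_l\theta_lg_l(S)\Big).
\]
The function $S-\eta$ is bounded together with all of its derivatives. So every $(\theta,\eta)$ derivative of $\tilde u$ of positive order is $O(e^{-\eta^2/5})$. Expand $f(S)$ by Taylor's formula in $\theta$, to an order exceeding $\gamma$:
\[
f(S)=f(\eta)+\sum_l\theta_l\,f'(\eta)\int_0^\eta g_l\ud\sigma+\cdots .
\]
Collecting the terms with $t^{-\mu}$, $\mu<\gamma$, defines $P_\mu$. Because $\gamma\notin\Lambda$, the other terms contribute $O(t^{-\gamma}e^{-\eta^2/5})$ to $\tilde u$ and to each of its $(\tau,\eta)$ derivatives. This proves the first estimate in \eqref{est.main}. The second follows by integrating $\p_y(v-v^\gamma)=-\p_x(u-u^\gamma)$ from $y=0$.

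If $\alpha_i=0$ for $i<k$, then \eqref{rec} gives $z_\mu=0$ for $\mu<\lambda_k$ and $z_{\lambda_k}=\alpha_ke_k$. Hence $P_\mu=0$ for $\mu<\lambda_k$ and $P_{\lambda_k}=\alpha_kN_k$.
\end{proof}

\section{Weighted Frequency Inequality and Classification of Rates}

\begin{proposition}[Rigidity]\label{prop.rigid}
Let $U^1$ come from an exponentially decaying datum, and let $x_0=x_*$. Let $U^2$ be either $B$, or another such solution with the same $x_*$. Let $Z$ be the difference of their potentials \eqref{Zstar}, that of $B$ being $0$. If $\|Z\|_\infty=O(t^{-n})$ for every $n$, then $U^1=U^2$ for $x,t>0$.
\end{proposition}
\begin{proof}
We have $Z_t=aZ_{\psi\psi}$ with $a=\frac12(U^1+U^2)$. By Proposition \ref{prop.exp},
\begin{equation}\label{a}
a/B-1\in\cS(t^{-1}\jb\sigma^{-n})\qquad\text{for every }n .
\end{equation}
Suppose $Z\not\equiv0$.

\textit{Step 1: Backward uniqueness.} On a compact interval of $\{x,t>0\}$, the ratio $a_t/a$ is bounded, and $Z$ and its derivatives decay exponentially in $\psi$. Put $H_0=\int Z^2/a$ and $D_0=\int Z_\psi^2=-\int ZZ_t/a$. While $H_0>0$,
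\[
H_0'=-2D_0+O(H_0),\qquad D_0'=-2\int Z_t^2/a\le-2D_0^2/H_0 .
\]
Hence $(D_0/H_0)'\le CD_0/H_0$, and $(\log H_0)'$ is bounded below. So $Z(t,\cdot)\not\equiv0$ for all large $t$.

\textit{Step 2: The weight.} Fix $T>0$ with $a\le\frac54$ for $t\ge T$, and $\delta>0$ with $|Z(T,\psi)|\le Ce^{-\delta\psi/2}$. By the maximum principle,
\begin{equation}\label{expb}
|Z|\le Ce^{-\nu\psi+\frac54\nu^2t}\qquad\text{for all }0\le\nu\le\tfrac\delta2,\ t\ge T .
\end{equation}
Let $w=\psi/t$. Choose a smooth function $\beta\le\frac35\delta$ with $\beta(w)=w/2$ on $[0,\delta]$, such that $\beta'$ is positive and nonincreasing, and $\beta',\beta''$ decay exponentially. Define
\[
b=\beta(w),\qquad P=\exp\int_0^\psi\frac ba\ud\psi',\qquad\mathrm d\mu=\frac Pa\ud\psi,\qquad H=\int Z^2\ud\mu .
\]
By \eqref{a}, $\log P=t\int_0^w\beta+O(1)$.

On $w\ge\delta$, take $\nu=\delta/2$ in \eqref{expb} and use interior estimates for $Z_\psi$. Since
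\[
-\delta w+\tfrac58\delta^2+\tfrac14\delta^2+\tfrac35\delta(w-\delta)\le-\tfrac18\delta w,
\]
we obtain
\begin{equation}\label{tail}
I_L:=\int_{w\ge L}(Z^2+Z_\psi^2)\ud\mu\lesssim e^{-\delta Lt/8}\qquad\text{for }L\ge\delta .
\end{equation}
On $w\le\delta$, take $\nu=w/2$. Then $|Z|\lesssim e^{-3\xi^2/16}$, and so $PZ^2\lesssim|Z|^{1/2}e^{-\xi^2/32}$. Therefore
\begin{equation}\label{Hsmall}
0<H\le C_nt^{-n}\qquad\text{for every }n .
\end{equation}

\textit{Step 3: The frequency inequality.} Let $\cM=\p_t+b\p_\psi$. Then $\cM Z=\frac aP(PZ_\psi)_\psi$, and
\[
\frac{\mathrm d}{\mathrm dt}\int\varphi\ud\mu=\int(\cM\varphi+\theta\varphi)\ud\mu,\qquad\theta=\cM\log P-\frac{\cM a}a+b_\psi .
\]
Put $g(w)=w-2\beta(w)$. This function is nondecreasing and vanishes on $[0,\delta]$. We have $t\cM=\p_\tau|_\xi-\frac12tg\,\p_\psi$, and $\xi\ge\delta\sqrt t$ wherever $g\ne0$. So \eqref{a} gives $|\cM a/a|\lesssim t^{-2}\jb\xi^{-3}$. Integrating
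\[
\p_\psi\cM\log P=\frac{b_t+2bb_\psi}a-\frac{b\,\cM a}{a^2}=-\frac{\beta'g}{ta}-\frac{b\,\cM a}{a^2}
\]
from the wall, and using \eqref{a} and $b\le\xi/(2\sqrt t)$, we find that uniformly in $\psi$
\[
\theta=-2V+\frac1{2t}+O(t^{-2}),\qquad V:=\frac12\int_0^w\beta'g\ud w'+\frac{1-2\beta'}{4t}.
\]
The function $V$ is bounded, vanishes for $w\le\delta$, and satisfies $0\le V\le\frac12\beta g+\frac1{4t}$. Define
\[
q=aZ_\psi^2+VZ^2,\qquad Q=\int q\ud\mu=-\int Z(\cM Z-VZ)\ud\mu,\qquad N=Q/H .
\]
Then
\begin{equation}\label{H}
(\log H)'=-2N+\frac1{2t}+O(t^{-2}).
\end{equation}
To differentiate $Q$ we use $\cM Z_\psi=(\cM Z)_\psi-b_\psi Z_\psi$, together with
\[
\int aZ_\psi(\cM Z)_\psi\ud\mu=-\int(\cM Z)^2\ud\mu,\qquad\int VaZ_\psi^2\ud\mu=-\int\big(VZ\cM Z+aV_\psi ZZ_\psi\big)\ud\mu .
\]
There are no boundary terms, by \eqref{expb} and because $Z=\cM Z=0$ at the wall. The result is
\begin{align*}
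Q'&=-2\int(\cM Z-VZ)^2\ud\mu+\Big(\frac1{2t}+O(t^{-2})\Big)Q+\mathcal R,\\
\mathcal R&=\int\big(-2b_\psi aZ_\psi^2+2aV_\psi ZZ_\psi+(\cM V)Z^2\big)\ud\mu .
\end{align*}
By \eqref{H} and the Cauchy--Schwarz inequality, $N'\le Ct^{-2}N+\mathcal R/H$.

Next, $b_\psi=\beta'/t$. Up to errors $O(t^{-2})$ supported in $w\ge\delta$, we have $V_\psi=\beta'g/(2t)$ and $\cM V=-\beta'g(g+\beta)/(2t)$. Hence
\[
t\mathcal R=-\int\beta'\Big[2aZ_\psi^2-agZZ_\psi+\tfrac12g(g+\beta)Z^2\Big]\ud\mu+O(t^{-1})I_\delta .
\]
On $w\le\delta$ the integrand equals $q$. On $w>\delta$ the bracket is at least $aZ_\psi^2+\frac12\beta gZ^2\ge q-Z^2/(4t)$, because $a\le2$. Let $\kappa=1$ on $[0,\delta]$ and $\kappa=\beta'$ beyond. We have shown that
\begin{equation}\label{freq}
N'\le\frac C{t^2}\Big(N+\frac{I_\delta}H\Big)-\frac1{tH}\int\kappa(w)\,q\ud\mu .
\end{equation}

\textit{Step 4: Three applications of \eqref{freq}.} First, $I_\delta\lesssim H+Q$, so $N'\le Ct^{-2}(N+1)$. Thus $N$ is bounded, and $H\ge e^{-Ct}$ by \eqref{H}.

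Second, \eqref{tail} now provides $L>\delta$ with $I_L\le e^{-t}H$. Since $\int\kappa q\ud\mu\ge\kappa(L)(Q-CI_L)$, we get $N'\le-\kappa(L)N/t+Ct^{-2}$, where $0<\kappa(L)\le\frac12$. Thus $N\lesssim t^{-\kappa(L)}$, and $H\ge e^{-o(t)}$.

Third, \eqref{tail} now gives $I_\delta\le e^{-ct}H$. Since $\int\kappa q\ud\mu\ge Q-CI_\delta$, we get $N'\le(Ct^{-2}-t^{-1})N+Ce^{-ct}$. Thus $tN$ is bounded, and $H\ge t^{-C}$. This contradicts \eqref{Hsmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.class}]
Part (i) follows from Propositions \ref{prop.exp} and \ref{prop.rigid}.

For (ii), if some $\alpha_k$ is nonzero, take the first one and apply Theorem \ref{thm.main} with $\gamma$ slightly larger than $\lambda_k$. If they all vanish, then $U=B$ for $x,t>0$, by the same two propositions. This forces $x_*>0$. Indeed, $B\to1$ for each $\psi>0$ as $t\downarrow0$, whereas $U$ is continuous for $x\ge0$ and vanishes at the wall.

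We turn to (iii). Fix $\gamma\in(\lambda_n,\lambda_{n+1})\setminus\Lambda$, and form $z^\gamma$ and $G$ from the prescribed coefficients. Choose $c>0$ with $|\gamma-\lambda_k|\ge2c\lambda_k$ for all $k$, and let $\eps=\min\{\frac c2,\frac14\}$. For large $t_1=e^{\tau_1}$ and $b$ in the closed unit ball of $\R^{n-1}$, set
\[
z_b=z^\gamma(\tau_1)+t_1^{-\gamma}\sum_{k=2}^nb_k\lambda_k^{-1/2}e_k,\qquad U_0(\psi)=(F+z_b'')(\psi/\sqrt{t_1}).
\]
By Lemma \ref{lem.prof}, $z_b''/F$ is a small element of $\cG$. So the corresponding $u_0$ is smooth and positive, has a Gaussian tail, and equals $u_0'(0)y+O(y^4)$ near $0$ with $u_0'(0)>0$. In particular it is admissible. Since $\int\xi z_b''\ud\xi=z_b(0)=0$ and $2\int\xi(1-F)\ud\xi=1$, it has $x_*=t_1$, and $z(\tau_1)=z_b$.

Let $h=z''/F$ and $\tilde h=(z^\gamma)''/F$. If $t_1$ is large, Lemma \ref{lem.comp}(a) and \eqref{res} give $|h|,|\tilde h|\le\eps$ and $\|G\|\le\eps e^{-\gamma\tau}$, for all $\tau\ge\tau_1$ and all $b$. Since $U\le\frac54$, the function $e^{-\xi^2/5}$ is a barrier for $U^2-1$. Hence $z,z',z''$ are continuous and $O(e^{-\xi^2/5})$. It follows that $\zeta=z-z^\gamma$ is continuous in $\tau$ with values in $D(\cL)$, is $C^1$ with values in $\cH$, and solves
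\[
\zeta_\tau+\cL\zeta=\tfrac12(h+\tilde h)F\zeta''+G .
\]
An integration by parts, using $(\xi p)'=p+\xi^2p/(2F)$, gives
\[
\|\cL\zeta\|^2=\|F\zeta''\|^2+\tfrac32\int p|\zeta'|^2+\|\zeta\|^2\ge\|F\zeta''\|^2 .
\]
The difference of two such solutions solves an equation of the same form without $G$, so its norm $\|\cL^{1/2}\cdot\|$ is nonincreasing. Thus $\zeta$ depends continuously on $b$ in that norm. With $\zeta_k=(\zeta,e_k)$, define
\[
J=e^{2\gamma\tau}\Big(\sum_{k\le n}\lambda_k\zeta_k^2-\sum_{k>n}\lambda_k\zeta_k^2\Big),\qquad\text{so that }J(\tau_1)=|b|^2 .
\]
Then
\begin{equation}\label{cone}
\tfrac12J'\ge e^{2\gamma\tau}\Big(\sum_k\lambda_k|\gamma-\lambda_k|\zeta_k^2-\eps\|\cL\zeta\|^2-\|G\|\|\cL\zeta\|\Big)\ge c\,e^{2\gamma\tau}\|\cL\zeta\|^2-\eps .
\end{equation}
In particular $J'>0$ whenever $J=1$.

Suppose that $J$ reaches $1$ for every $b$. The first time at which it does so is then continuous in $b$. At that time, the direction of the nonzero vector $(\lambda_k^{1/2}\zeta_k)_{k\le n}$ defines a retraction of the ball onto its boundary, which is impossible. So for some $b$ we have $J<1$ for all $\tau$. Integrating \eqref{cone}, we find that $\|\cL\zeta\|\lesssim e^{-\gamma\tau}$ along a sequence $\tau\to\infty$. By \eqref{emb}, \eqref{differ} and \eqref{exp}, this solution has the prescribed $\alpha_2,\dots,\alpha_n$.
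\end{proof}

\end{document}
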